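# Benford's law over the whole lifetime of a 3x+1 orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kontorovich and Miller proved that a normalised $m$-th iterate of the $3x+1$ map is Benford, if one first lets the bound $X$ on the seeds tend to infinity and then lets $m\to\infty$. We prove this uniformly in $m$ and $X$, also for the iterate itself, up to the time at which orbits end. We also show that the orbit of almost every single seed, followed all the way to its minimum, is Benford, with a discrepancy bound and a central limit theorem. Both results come from a new structure theorem. For an absolute constant $K$, the numbers of odd terms in successive blocks of $K$ iterates are close in total variation to independent binomial variables, jointly over the entire descent.

## 1. Introduction

Let $T(n)=n/2$ for even $n$ and $T(n)=(3n+1)/2$ for odd $n$. For odd $n$, let $M(n)$ be the odd part of $3n+1$. The *seeds* of $T$ are the positive integers. As in [KM], the seeds of $M$ are the positive integers prime to $6$.

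For $F\in\{T,M\}$ write $x_t=F^t(x_0)$. Let $N(x_0)$ be the first index at which the orbit takes its least value. This is always finite, and if the orbit reaches $1$ it is the time taken to do so. Probabilities involving $x_0$ refer to a uniformly random seed $x_0\le X$. "Almost all" refers to natural density.

### Previous results

Kontorovich and Miller [KM, Theorem 5.3] treated $F=M$ and bases $B$ for which $\log_B2$ is irrational of finite type. They showed that
$$R_m=\frac{x_m}{(3/4)^m x_0}$$
is Benford in the iterated limit $\lim_{m\to\infty}\lim_{X\to\infty}$. They asked for the corresponding statements about $x_m$ itself and about the orbit of a generic fixed seed.

Lagarias and Soundararajan [LS] treated $F=T$ and integer bases. For $k\le\log_2X$, they showed that $(\log_Bx_t)_{1\le t\le k}$ has discrepancy at most $2k^{-1/36}$ modulo $1$, for all but $O(k^{-1/36}X)$ seeds. This is the strongest Benford theorem for these orbits that I know. It covers about the first 21% of a typical orbit. After time $\log_2X$ the parities are no longer independent, because the earlier ones determine the seed.

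More is known about the size of later iterates. Tao [T] proved that almost all orbits, in logarithmic density, attain almost bounded values. Inselmann [I] proved that $T^k(n)=(\sqrt3/2)^kn^{1+o(1)}$ throughout the descent, for almost all $n$.

There are also preprints from 2026, which I know only through [PT]. Mazur obtains Tao's theorem in natural density with logarithmic hitting time. Nashida obtains a power saving in the height of the barrier. Leen's *Brownian motion in Collatz orbits* proves, among other things, that invariant sets have a natural density. I claim no novelty for descent statements, for Brownian scaling limits, or for the Gaussian law of the lifetime. Such statements describe $\log x_t$ at scale $\sqrt{\log X}$ or coarser, whereas leading digits depend on $\log_B x_t$ modulo $1$.

### New results

Let $\Phi$ be the standard normal distribution function. For $F=M$, let $S_m$ be the total number of divisions by $2$ in the first $m$ steps.

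**Theorem A.** *Let $F=M$, and let $B>1$ with $\log_B2$ irrational. Let $Z_m$ be either $R_m$ or $x_m$. For every interval $J\subset[0,1]$, as $m$ and $X$ tend to infinity in any manner,*
$$\mathbb P\big(m<N(x_0),\ \log_BZ_m \bmod 1\in J\big)=|J|\,\Phi\!\left(\frac{\log X-m\log\frac43}{\sqrt{2m}\,\log2}\right)+o(1).$$
*Moreover, fix $A,\varepsilon>0$. Uniformly for $m\le \log X/\log\frac43-(\log X)^{1/2+\varepsilon}$, the law of $S_m$ is within $O((\log X)^{-A})$, in total variation, of that of a sum of $m$ independent geometric variables of mean $2$.*

In particular, $R_m$ and $x_m$ are asymptotically Benford whenever $m\to\infty$ and
$$\frac{\log X-m\log\frac43}{\sqrt{\log X}}\to+\infty .$$
This contains the Benford theorem of [KM] for the $3x+1$ map. If the $3x+1$ conjecture is true, then $x_m=1$ for $m\ge N(x_0)$, so for $x_m$ this range is best possible.

To state the result for single orbits, let $\xi$ be the usual model multiplier. For $T$ it is $3/2$ or $1/2$ with equal probability. For $M$ it is $3/2^k$ with probability $2^{-k}$, $k\ge1$. Put $e(x)=e^{2\pi ix}$ and $\chi(h)=\mathbb E\,e(h\log_B\xi)$. Let $\operatorname{Disc}(x_0)$ be the discrepancy modulo $1$ of $(\log_Bx_t)_{0\le t\le N(x_0)}$.

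**Theorem B.** *Let $F\in\{T,M\}$ and let $B>1$ be real.*

*(a) For almost all seeds, $\operatorname{Disc}(x_0)\le(\log x_0)^{-1/9}$.*

*(b) Let $f:\mathbb R/\mathbb Z\to\mathbb R$ have bounded variation and mean zero, and suppose that*
$$\|f\|_*^2:=\sum_{h\ne0}\frac{|\hat f(h)|^2}{|1-\chi(h)|}<\infty .$$
*This holds for every smooth $f$. Then, as $X\to\infty$,*
$$\frac1{\sqrt{N(x_0)+1}}\sum_{t=0}^{N(x_0)}f(\log_Bx_t)\ \Longrightarrow\ \mathcal N(0,s_f^2),\qquad s_f^2=\sum_{h\neq0}|\hat f(h)|^2\frac{1-|\chi(h)|^2}{|1-\chi(h)|^2}.$$

*(c) For Lebesgue-almost every $B$, we have $\|f\|_*<\infty$ for every $f$ of bounded variation, so (b) applies to digit counts. For these $B$ and every $\varepsilon>0$, almost all seeds satisfy $\operatorname{Disc}(x_0)\le(\log x_0)^{-1/2+\varepsilon}$. The exponent $1/2$ is optimal.*

Part (a) improves both the range and the exponent of [LS].

The *parity sequence* of $n$ is $w_i=T^{i-1}(n)\bmod 2$, $i\ge1$. For any binary sequence put
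$$a_k=w_1+\dots+w_k,\qquad\lambda_k=3^{a_k}2^{-k}.$$
A *block statistic* is a function $\varphi$ on $\{0,1\}^K$ whose value determines the number of ones. Let $H(\varphi)$ be its entropy on a uniformly random block, with natural logarithms.

Given an interval $I$ of length $|I|$ and a threshold $Y$, cut a binary sequence into blocks of length $K$. Its *record* is the list of $\varphi$-values of blocks $1,\dots,p$, where $p\ge0$ is least with $\lambda_{pK}|I|<Y$. If there is no such $p$, the record is infinite.

**Theorem C.** *Let $A>0$, and let $\varphi$ be a block statistic with $H(\varphi)\le35^{-2A-4}K$. Let $I\subset(0,\infty)$ be a bounded interval with $|I|\ge Y\ge4$. Then the record of the parity sequence of a uniformly random integer in $I$ is within*
$$O_{A,K}\big((\log Y)^{-A}\big)$$
*in total variation of the record of a sequence of fair coin tosses.*

If $\varphi$ is the number of ones, then $H(\varphi)\le\log(K+1)$. So every $A$ is allowed once $K$ is large, and $K=10^8$ allows $A=1/6$. The orbit can therefore be coupled to a random walk so that the two counts $a_k$ agree exactly at every multiple of $K$. They then differ by a bounded amount throughout the descent.

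The entropy hypothesis is optimal up to the constant. Suppose $H(\varphi)>\frac K2\log\frac43$, and take $I=(0,X]$ and $Y=X^\varepsilon$ with $\varepsilon$ small. The true record takes at most $X$ values. The random record typically has $(1-\varepsilon+o(1))\log X/(\frac K2\log\frac43)$ entries. By asymptotic equipartition, the distance tends to $1$.

The results are unconditional. They say nothing about an orbit after its minimum, and I do not address the $L$-function part of [KM].

### Method

The reduction to $3$-adic mixing, and the use of the injectivity of the additive offset, are ideas of Tao [T]. Tao's mixing estimate is not conditional on a record of positive entropy, so we prove a conditional estimate directly.

An entropy count shows that a long stretch of the orbit makes a given ternary digit of the offset nearly uniform. The defects from disjoint stretches then multiply. This mechanism is adapted from work of Varjú [V] and Kittle [K] on self-similar measures, and the word "detail" is Kittle's. The use of second moments and the Erdős–Turán inequality in §7 follows [LS].

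## 2. Offsets and details

For a binary word $w$ of length $k$, write $a(w)=a_k$ and $\lambda(w)=\lambda_k$, and define
$$z(w)=\sum_{i=1}^kw_i2^{i-1}3^{-a_i}=\sum_{i=1}^k\frac{w_i}{3\lambda_{i-1}}\ \in\ 3^{-a(w)}\mathbb Z\cap[0,2^k).$$
If $n$ has parity word $w$, induction gives
$$T^k(n)=\lambda(w)\big(n+z(w)\big).\tag{1}$$
For a concatenation of words,
$$z(w'w'')=z(w')+\lambda(w')^{-1}z(w'').\tag{2}$$

Each word of length $k$ is the parity word of exactly one class modulo $2^k$ [Te]. The congruence $3^{a(w)}x+3^{a(w)}z(w)\equiv0\pmod{2^k}$ also defines exactly one class. Hence, for integers $x$,
$$\lambda(w)(x+z(w))\in\mathbb Z\iff x\text{ has parity word }w.\tag{3}$$
In particular, $k$, $a(w)$ and $z(w)$ together determine $w$.

Let $\mu$ be a finitely supported probability measure on $\mathbb Z[1/3]$, and let $j\in\mathbb Z$. Let $\pi_j\mu$ be its image in $\mathbb Z[1/3]/3^j\mathbb Z$, and let $u_j$ be uniform on the subgroup $3^{j-1}\mathbb Z/3^j\mathbb Z$. The *detail* of $\mu$ at $j$ is
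$$D_j(\mu)=\|\pi_j\mu*(\delta_0-u_j)\|_1 .$$
For a random variable $Z$, we write $D_j(Z)$ for the detail of its law.

**Lemma 1.** *If $Z,Z'$ are independent, then*
$$D_j(Z+Z')\le D_j(Z),\qquad D_j(Z+Z')\le D_j(Z)D_j(Z').$$
*Also $D_j(2^k3^{-a}Z)=D_{j+a}(Z)$ for integers $k,a\ge0$.*

*Proof.* The signed measure $\delta_0-u_j$ is idempotent under convolution, so both inequalities follow from Young's inequality. Multiplication by $2^k3^{-a}$ is an isomorphism from $\mathbb Z[1/3]/3^{j+a}\mathbb Z$ to $\mathbb Z[1/3]/3^j\mathbb Z$, and it carries $u_{j+a}$ to $u_j$. ∎

## 3. Conditional 3-adic mixing

Fix $A,K,\varphi$ as in Theorem C, and put $\delta=35^{-2A-4}$. In §§3–4 all word lengths are multiples of $K$, and $\varphi(w)$ denotes the list of $\varphi$-values of the blocks of $w$.

Let $W$ be uniform on $\{0,1\}^\ell$. Given $\varphi(W)$, the blocks of $W$ are independent, and the counts $a_s$ with $K\mid s$ are fixed. Define
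$$d_\ell(j)=\mathbb E\,D_j\big(\text{conditional law of }z(W)\text{ given }\varphi(W)\big).$$
By (2) and Lemma 1,
$$d_{s+\ell}(j)\le d_s(j),\qquad d_{s+\ell}(j)\le\mathbb E\,d_\ell(j+a_s),\tag{4}$$
where $a_s$ has law $\mathrm{Bin}(s,\frac12)$.

We first show that the detail is small on average over $j$.

**Lemma 2.** *Let $\theta=\log_32-\frac12=0.1309\ldots$ and $t=\lceil\theta\ell\rceil$. Then*
$$\sum_{j=1}^td_\ell(j)^2\le2\delta\ell+O(\sqrt\ell).$$

*Proof.* Write $z=z(W)$ and $H_j=H(z\bmod3^j\mathbb Z\mid\varphi(W))$. Since $z\in3^{-a_\ell}\mathbb Z$,
$$H_0\le\mathbb E\,a_\ell\log3=\tfrac\ell2\log3 .$$
Since $z$ and $\varphi(W)$ determine $W$,
$$H(z\mid\varphi(W))=H(W\mid\varphi(W))\ge\ell\log2-\delta\ell .$$

Let $Q=\lfloor z/3^t\rfloor$. From $2^i3^{-a_i}=3^{\theta i}3^{i/2-a_i}$ we get $Q\le\ell\,3^{\max_i|a_i-i/2|}$. Doob's inequality then gives $\mathbb E\log(1+Q)\ll\sqrt\ell$. Gibbs' inequality, with weights proportional to $(1+q)^{-2}$, gives
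$$H(Q)\le2\,\mathbb E\log(1+Q)+O(1)\ll\sqrt\ell .$$
Now $Q$ and $z\bmod 3^t\mathbb Z$ determine $z$, so $H_t\ge\ell\log2-\delta\ell-O(\sqrt\ell)$. As $(\theta+\frac12)\log3=\log2$,
$$\sum_{j=1}^t(\log3+H_{j-1}-H_j)=t\log3+H_0-H_t\le\delta\ell+O(\sqrt\ell).$$

For any $\mu$, the relative entropy of $\pi_j\mu$ with respect to $\pi_j\mu*u_j$ equals $\log3+H(\pi_{j-1}\mu)-H(\pi_j\mu)$. The inequalities of Pinsker and Jensen therefore give $d_\ell(j)^2\le2(\log3+H_{j-1}-H_j)$. Sum over $j$. ∎

The random shift in (4) turns this average into a bound for every $j$.

**Lemma 3.** *Put $\eta=15\sqrt\delta$. There is a multiple $g_0$ of $K$ such that $d_{34g}(j)\le\eta$ whenever $g\ge g_0$, $K\mid g$ and $1\le j\le2g$.*

*Proof.* Assume $g\ge K^2$. For each multiple $s$ of $K$ in $(g,2g]$, (4) gives $d_{34g}(j)\le\mathbb E\,d_{32g}(j+a_s)$. Averaging over $s$,
$$d_{34g}(j)\le\sum_{i=0}^{2g}p(i)\,d_{32g}(j+i),\qquad p(i)=\frac Kg\sum_{g<s\le2g,\ K\mid s}\mathbb P(a_s=i).$$

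For fixed $i$, the sequence $k\mapsto\binom ki2^{-k}$ is unimodal, has sum $2$, and is at most $g^{-1/2}$ for $k>g$. Its superlevel sets in $k>g$ are intervals, and an interval of $v$ integers contains at most $v/K+1$ multiples of $K$. Integrating over the levels gives
$$p(i)\le\frac{2+Kg^{-1/2}}g\le\frac3g .$$
Also $1\le j+i\le4g\le32\theta g$. By Cauchy–Schwarz and Lemma 2,
$$d_{34g}(j)^2\le\frac3g\big(64\delta g+O(\sqrt g)\big)\le225\,\delta$$
for large $g$. ∎

We shall also need to reveal a few blocks completely. Fix an integer $r\ge0$; implied constants may depend on $A,K,r$. Let $D_j^*(W)$ be the largest detail at $j$ of a law of $z(W)$ obtained by conditioning on $\varphi(W)$ and, in addition, on any possible contents of any set of at most $r$ blocks. This is a function of $\varphi(W)$.

**Proposition 4.** *If $W$ is uniform on $\{0,1\}^L$ and $1\le j\le K$, then $\mathbb E\,D_j^*(W)\ll L^{-A-1}$.*

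*Proof.* Put $g_i=35^ig_0$, and let $q$ be largest with $g_q\le L$. We may assume $q>r$. For $0\le i<q$, let $W^{(i)}$ be the segment of $W$ in positions $(g_i,g_{i+1}]$, which has length $34g_i$. Let $V_i$ be the detail at $j+a_{g_i}$ of the law of $z(W^{(i)})$ given $\varphi(W^{(i)})$.

The index $j+a_{g_i}$ lies in $[1,2g_i]$ and depends only on earlier letters. By Lemma 3, the expectation of $V_i$ given those letters is at most $\eta$. Hence $\mathbb E\prod_{i\in\mathcal S}V_i\le\eta^{|\mathcal S|}$ for every set $\mathcal S$ of indices.

Any $r$ blocks leave at least $q-r$ segments untouched. By (2) and Lemma 1,
$$D_j^*(W)\le\sum_{|\mathcal S|=q-r}\ \prod_{i\in\mathcal S}V_i .$$
The expectation of the right side is at most $\eta^{-r}(2\eta)^q$. Finally, $2\eta=30\cdot35^{-A-2}<35^{-A-1}$ and $35^q\gg L$. ∎

## 4. Proof of Theorem C

We prove a slightly stronger statement. An *$r$-rule* decides whether to mark block $p$ from the $\varphi$-values of blocks $1,\dots,p$, and never marks more than $r$ blocks in all. The *entry* of a block is its $\varphi$-value, together with the block itself if it is marked.

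**Theorem C′.** *Theorem C holds for records made of these entries, uniformly over $r$-rules. It also holds when $n$ is uniform on $I\cap(\mathcal C+3\mathbb Z)$, for any nonempty $\mathcal C\subset\{0,1,2\}$.*

The main step shows that the orbit can be restarted from a fresh random integer. Write $\sigma(w)$ for the list of entries of a word $w$.

**Lemma 5.** *Let $L$ be a large multiple of $K$ with $|I|\ge8^L$. Consider two experiments.*

1. *Choose $n$ uniformly in $I\cap(\mathcal C+3\mathbb Z)$. Let $w$ be its parity word of length $2L$, and let $y=T^{2L}(n)$.*
2. *Choose $w'$ uniformly in $\{0,1\}^L$, and then $n'$ uniformly in $\lambda(w')I\cap\mathbb Z$. Let $w''$ be the parity word of $n'$ of length $L$. Put $w=w'w''$ and $y=T^L(n')$.*

*The two laws of $(\sigma(w),y)$ are within $O(L^{-A})$ in total variation.*

*Proof.* Fix $w=w'w''$ and $y\in\mathbb Z$. Write $a=a(w)$, $\lambda=\lambda(w)$, $a'=a(w')$, $\lambda'=\lambda(w')$, and
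$$x=y/\lambda-z(w)\in\mathbb Z[1/3].$$
By (1) and (3), the pair $(w,y)$ occurs in the first experiment exactly when $x\in I\cap(\mathcal C+3\mathbb Z)$.

It occurs in the second exactly when the number
$$y/\lambda(w'')-z(w'')=\lambda'(x+z(w'))$$
is an integer in $\lambda'I$. This number lies in $\mathbb Z[1/3]$, so it is an integer if and only if $2^L$ times it is. The conditions are therefore $x\in3^{-a'}\mathbb Z$ and $x+z(w')\in I$.

We claim that, up to $O(2^{-L})$ in $\ell^1$, the two laws of $(w,y)$ are
$$Q_1=\frac3{|\mathcal C||I|}\,1_{y\in\lambda I}\,1_{x\in\mathcal C+3\mathbb Z},\qquad Q_2=\frac{3^{-a'}}{|I|}\,1_{y\in\lambda I}\,1_{x\in3^{-a'}\mathbb Z}.$$
Since $2^{-L}/\lambda'=3^{-a'}$, the normalising constants have relative error $O(2^L/|I|)$. The numbers $x$, $x+z(w')$ and $y/\lambda$ are within $4^L$ of one another. So the change in the interval conditions matters only when $x$ is within $4^L$ of an endpoint of $I$.

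For fixed $w$, the values of $x$ in $\mathbb Z$ are spaced $4^L$ apart, and those in $3^{-a'}\mathbb Z$ are spaced $4^L3^{-a'}$ apart. In both experiments the affected mass is thus $O(1/|I|)$ for each of the $4^L$ words. This proves the claim.

Now fix a value $\sigma$ of $\sigma(w)$, and let $P(\sigma)$ be its probability for a uniform word. It determines $a$, $a'$ and $\lambda$. Let $\mu$ be the conditional law of $z(w)$ given $\sigma$, for a uniform word. Put $\nu=\pi_1\mu$, a measure on $3^{-a}\mathbb Z/3\mathbb Z$. Let $\bar\nu$ be its convolution with the uniform measure on $3^{-a'}\mathbb Z/3\mathbb Z$. Summing over words with $\sigma(w)=\sigma$,
$$\sum_w(Q_1-Q_2)(w,y)=\frac{3\cdot4^LP(\sigma)}{|I|}\,1_{y\in\lambda I}\,\frac1{|\mathcal C|}\sum_{b\in\mathcal C}(\nu-\bar\nu)(y/\lambda-b).$$

As $y$ runs over $\lambda I\cap\mathbb Z$, the number $y/\lambda=4^L3^{-a}y$ takes each value in $3^{-a}\mathbb Z/3\mathbb Z$ at most
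$$\frac{\lambda|I|}{3^{a+1}}+1\le\frac{2|I|}{3\cdot4^L}$$
times. So the remaining $\ell^1$ distance is at most $2\sum_\sigma P(\sigma)\|\nu-\bar\nu\|_1$. Telescoping through the subgroups $3^j\mathbb Z/3\mathbb Z$ gives
$$\|\nu-\bar\nu\|_1\le\sum_{-a'<j\le1}D_j(\mu).$$

For each such $j$, let $p\ge0$ be least with $j':=j+a_{pK}\ge1$. Then $pK\le L$ and $j'\le K$, and the pair $(p,j')$ determines $j$. By (2) and Lemma 1, $D_j(\mu)\le D^*_{j'}(w_{pK+1}\cdots w_{pK+L})$. Therefore
$$\|\nu-\bar\nu\|_1\le\sum_{p=0}^{L/K}\sum_{j'=1}^KD^*_{j'}(w_{pK+1}\cdots w_{pK+L}).$$
By Proposition 4, the right side has expectation $O(L^{-A})$. ∎

We use the following standard fact twice.

**(G)** A random walk whose steps are independent and identically distributed with negative mean spends expected time $O(1)$ in any interval of length $1$, uniformly in the interval.

*Proof of Theorem C′.* We may assume $Y$ is large. Let $\Delta(s)$ be the supremum of the distance in question over intervals of length $s$, sets $\mathcal C$ and $r$-rules. Put $\Delta(s)=0$ for $s<Y$, when the record is empty.

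For $s\ge Y$, apply Lemma 5 with $L=L(s)=K\lfloor K^{-1}\log_8s\rfloor$. The pair $(\sigma(w),y)$ determines all later entries, and hence the record. In the second experiment the first $L$ letters are fair coin tosses. Given those letters, any remaining part of the record is the record of $n'$ for the interval $\lambda(w')I$, under another $r$-rule. Thus
$$\Delta(s)\le CL(s)^{-A}+\mathbb E\,\Delta(\lambda_{L(s)}s),$$
where the expectation is over fair coin tosses.

Iterate this inequality along a single coin-tossing sequence, and put $h_k=\log_2(\lambda_k|I|)$. This walk has negative drift, so the iteration terminates almost surely. Hence $\Delta(|I|)$ is at most $C$ times the expected sum of $L^{-A}$ over the stages.

A stage of length $L$ starts at a height $h\ge\log_2Y$ with $3L\le h\le4L$. During its $L$ steps, $\frac23\log_2Y\le h_k\le5L$. So $L^{-A}$ is at most a constant times the sum of $h_k^{-A-1}$ over the stage. By (G),
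$$\Delta(|I|)\ll\mathbb E\sum_{k:\ h_k\ge\frac23\log_2Y}h_k^{-A-1}\ll(\log Y)^{-A}.\qquad∎$$

## 5. Comparing the orbit with the model

From now on,
$$\mathcal L=\log X,\qquad Y=\lceil\exp(\mathcal L^{1/3})\rceil,\qquad\gamma=-\mathbb E\log\xi,\qquad N_*=\mathcal L/\gamma .$$
Thus $\gamma=\frac12\log\frac43$ for $T$, and $\gamma=\log\frac43$ for $M$. Given $A\ge1$, let $\varphi$ be the number of ones, with $K$ large enough for Theorem C′. For a binary sequence, let $\tau(v)$ be the first multiple $k$ of $K$ with $\lambda_kX<v$. Put
$$\rho=\tau(Y^2)\quad(F=T),\qquad\qquad\rho=a_{\tau(Y^2)}\quad(F=M),$$
computed from the parity sequence of $x_0$ under $T$.

For the model, take fair coin tosses, conditioned on $w_1=1$ if $F=M$. Define $\rho'$ from them in the same way. For $T$, put $\Lambda_t=\lambda_t$. For $M$, put $\Lambda_t=\lambda_{S'_t}=3^t2^{-S'_t}$, where $S'_t+1$ is the position of the $(t+1)$-th one. In both cases $\Lambda_t$ is a product of $t$ independent copies of $\xi$.

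The variable $\rho'$ is a stopping time for $(\Lambda_t)$. For $M$ this holds because $\{\rho'>t\}=\{\tau(Y^2)>S'_t\}$. By construction,
$$X\Lambda_t\ge2^{-K}Y^2\quad(t<\rho'),\qquad X\Lambda_{\rho'}<Y^2.\tag{5}$$
Hoeffding's maximal inequality gives, for some $c>0$ and all $s\ge0$,
$$\mathbb P(|\rho'-N_*|>s)\ll\exp\big(-cs^2/(\mathcal L+s)\big).\tag{6}$$
For $M$, this follows from the case of $T$ and the relation $a_\tau\log3-\tau\log2=-\mathcal L+O(\log Y)$ at $\tau=\tau(Y^2)$.

Finally, let $U$ be uniform on $(0,X]$ and independent of the tosses. Put $\omega_t=\log_B(U\Lambda_t)\bmod1$. Each $\omega_t$ has density $O_B(1)$, since $\omega_0$ does.

**Proposition 6.** *Fix $A$ and $r$. For any times $t_1,\dots,t_r\ge0$, the orbit and the model can be coupled so that the following hold with probability $1-O(\mathcal L^{-A})$, uniformly in the times:*

- *$\rho=\rho'\le\mathcal L^2$;*
- *$x_t=U\Lambda_t(1+O(Y^{-1/2}))$ for each $t\in\{0,t_1,\dots,t_r\}$ with $t<\rho$;*
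- *if $F=M$, then $S_t=S'_t$ for these $t$.*

*Proof.* Divide $(0,X]$ into $Y$ equal intervals. Outside probability $O(Y^{-1/2})$, we can place $x_0$ and $U$ in the same interval $I$, not among the first $\lceil\sqrt Y\rceil$. Then $x_0\ge XY^{-1/2}$ and $x_0/U=1+O(Y^{-1/2})$.

Apply Theorem C′ to $I$ with threshold $Y$. The record ends at $\tau(Y^2)$. Since $\log Y\ge\mathcal L^{1/3}$, we get error $O(\mathcal L^{-A})$ by using the exponent $3A$ in Theorem C′; we take $K$ large enough for this exponent throughout.

For $T$, mark the blocks containing the positions $t_i$. For $M$, take $\mathcal C=\{1,2\}$, and mark the first block and the blocks containing the $(t_i+1)$-th ones. Then condition both records on $w_1=1$, which costs only a constant factor in the error.

Couple the records to be equal. The tosses have the same law for every $I$, so they can be taken independent of $U$. Equal records give $\rho=\rho'$, and give the same multiplier $\lambda$ and the same $S_t$ at each listed $t<\rho$. By (6) for $T$, we may also assume $\tau(Y^2)\le\mathcal L^2$.

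For $k\le\tau(Y^2)$ the offset satisfies
$$z(w_1\cdots w_k)\le k\,2^KX/Y^2\ll x_0Y^{-1/2}.$$
Formula (1) completes the proof. ∎

**Lemma 7.** *With probability $1-o(1)$, we have $|N(x_0)-\rho|\ll\mathcal L^{1/3}$.*

*Proof.* First take $F=T$, and fix a large $v$. For fair coin tosses, the law of large numbers gives $\tau(v)-\tau(Y^2)\le C\mathcal L^{1/3}$ with probability $1-o(1)$. By (G), the sum
$$\sum_{pK<\tau(v)}\frac v{\lambda_{pK}X}$$
has bounded expectation, so it is at most $v$ with probability $1-O(1/v)$.

Both events are determined by the record for $I=(0,X]$ with threshold $v$. By Theorem C, they hold for $x_0$ with probability $1-O(1/\log v)-o(1)$. When they hold, (1) gives $x_{\tau(v)}\le(1+K2^K)v$. Only finitely many integers are this small, so
$$N(x_0)\le\tau(v)+O_v(1).$$

On the other hand, if $x_0\ge X/Y$, then $x_k\ge\lambda_kx_0\ge2^{-K}Y$ for all $k<\tau(Y^2)$. So $N(x_0)\ge\tau(Y^2)$ for large $X$. Let $X\to\infty$, and then $v\to\infty$.

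Now take $F=M$. Its seeds have positive density. The minimum of a $T$-orbit is odd, so if it occurs at $T$-time $k$, it occurs at $M$-time $a_k$. Since $|a_k-a_{k'}|\le|k-k'|$, the result follows from the case of $T$. ∎

## 6. Proof of Theorem A

The statement about $S_m$ follows from Proposition 6 and (6).

Put $\Psi(m)=\mathbb P(X\Lambda_m>1)$. The variance of $\log\xi$ is $2\log^22$. By the central limit theorem,
$$\Psi(m)=\Phi\!\left(\frac{\mathcal L-\gamma m}{\sqrt{2m}\log2}\right)+o(1)$$
as $X\to\infty$, uniformly in $m\ge1$. In particular, $\Psi$ changes by $o(1)$ when $m$ changes by $O(\mathcal L^{0.4})$.

By (5), $\rho'>m$ implies $X\Lambda_m>1$. By (5), the strong Markov property and the law of large numbers, with probability $1-o(1)$ we have $X\Lambda_t\le1$ for all $t\ge\rho'+\mathcal L^{0.4}$. Therefore
$$\Psi(m+\lceil\mathcal L^{0.4}\rceil)-o(1)\le\mathbb P(\rho'>m)\le\Psi(m).$$
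It follows that $\{\rho'>m\}$ and $\{X\Lambda_m>1\}$ differ by probability $o(1)$. It also follows that $\rho'$, and hence $\rho$, lies in any given window of length $O(\mathcal L^{1/3})$ with probability $o(1)$. By Lemma 7, the events $\{m<N(x_0)\}$ and $\{m<\rho\}$ differ by probability $o(1)$.

By Proposition 6, it now suffices to prove, for every arc $J$ and uniformly in $c\in\mathbb R$, that
$$\mathbb P\big(X\Lambda_m>1,\ c+\log_B\Lambda_m\bmod 1\in J\big)=|J|\Psi(m)+o(1).\tag{7}$$
Indeed, take $c=m\log_B\frac43$ for $R_m$. For $x_m$, condition on $U$ and take $c=\log_BU$. The error $O(Y^{-1/2})$ is absorbed by slightly enlarging and shrinking $J$.

To prove (7), fix $q$. As $m\to\infty$, the central limit theorem shows that replacing $\{X\Lambda_m>1\}$ by $\{X\Lambda_m/\Lambda_q>1\}$ changes the probability by $o(1)$. The variable $\Lambda_q$ is independent of $\Lambda_m/\Lambda_q$.

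The Fourier coefficients of the law of $\log_B\Lambda_q\bmod1$ have modulus $|\chi(h)|^q$. Since $\log_B2$ is irrational, $|\chi(h)|<1$ for $h\neq0$. So this law tends to the uniform law as $q\to\infty$, uniformly over arcs. Condition on $\Lambda_m/\Lambda_q$, let $m\to\infty$, and then let $q\to\infty$. This proves (7). ∎

## 7. Proof of Theorem B

Implied constants may now depend on $B$. Write $\|x\|$ for the distance from $x$ to the nearest integer.

### Bounds for $1-\chi(h)$

For both maps, $\xi$ has two values of probability at least $1/4$ which generate the multiplicative group $\langle2,3\rangle$. Hence
$$|1-\chi(h)|\ge1-\operatorname{Re}\chi(h)\gg\|h\log_B2\|^2+\|h\log_B3\|^2.\tag{8}$$

We use one Diophantine result. Salikhov [S] proved that $1,\log2,\log3$ have linear independence measure at most $4.125$; see also [WW]. In particular, with $\kappa=4.2$, all integer pairs $(p,q)\ne(0,0)$ satisfy
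$$|q\log2-p\log3|\gg\max(|p|,|q|)^{-\kappa}.$$

Let $p_h,q_h$ be integers nearest to $h\log_B2$ and $h\log_B3$. By (8),
$$|1-\chi(h)|^{1/2}\gg|q_h\log2-p_h\log3| .$$
Each pair $(p_h,q_h)$ arises from $O(1)$ values of $h$. The finitely many $h\neq0$ giving $(0,0)$ have $\chi(h)\ne1$, by (8). For $0\le h\le H$, the values of the linear form at distinct pairs differ by $\gg H^{-\kappa}$. Summing their reciprocals,
$$\sum_{1\le h\le H}|1-\chi(h)|^{-1/2}\ll H^\kappa\log 2H.\tag{9}$$
In particular, $\|f\|_*<\infty$ for smooth $f$.

Next put $\beta=\log_B\frac34$. By Taylor expansion about the mean, $\chi(h)$ for $M$, and $\chi(h)^2$ for $T$, equal
$$e(h\beta)+O\big(\|h\log_B2\|^2+\|h\log_B3\|^2\big).$$
With (8), this gives $|1-\chi(h)|\gg\|h\beta\|$. The integral $\int_0^1\|h\beta\|^{-2/3}\,d\beta$ is finite and independent of $h\geq1$. So for almost every $B$ and all $\varepsilon>0$,
$$\sum_{h\ge1}h^{-1-\varepsilon}|1-\chi(h)|^{-2/3}<\infty.\tag{10}$$

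Taking $\varepsilon=1/3$ shows that the sequence $h^{-2}|1-\chi(h)|^{-1}$ lies in $\ell^{2/3}$, and so in $\ell^1$. A function of bounded variation has $\hat f(h)\ll1/|h|$. Thus $\|f\|_*<\infty$ for all such $f$, for these $B$.

### Discrepancy

Summing geometric series gives, for $h\neq0$,
$$\mathbb E\Big|\sum_{t<m}e(h\omega_t)\Big|^2=m+2\operatorname{Re}\sum_{d=1}^{m-1}(m-d)\chi(h)^d\le\frac{6m}{|1-\chi(h)|}.\tag{11}$$

Take $m=\lfloor N_*-\mathcal L^{1/2+\varepsilon}\rfloor$ with $\varepsilon$ small. Expand the square, and apply (6) and Proposition 6 with $r=A=2$ to each term. This shows that, for $1\le h\le\mathcal L$, the bound (11) holds up to a constant with $\log_Bx_t$ in place of $\omega_t$.

By the Erdős–Turán inequality, for $1\le H\le\mathcal L$ the expected discrepancy of the first $m$ terms is
$$\ll\frac1H+\mathcal L^{-1/2}\sum_{1\le h\le H}\frac1{h\,|1-\chi(h)|^{1/2}} .$$
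By (9) and partial summation, the choice $H=\mathcal L^{1/(2\kappa)}$ makes this $O(\mathcal L^{-1/8.4}\log\mathcal L)$. Under (10), the choice $H=\mathcal L$ makes it $O(\mathcal L^{-1/2+\varepsilon})$.

By Lemma 7, Proposition 6 and (6), with probability $1-o(1)$ we have $0\le N(x_0)-m\ll\mathcal L^{1/2+\varepsilon}$. The remaining terms then change the discrepancy by $O(\mathcal L^{-1/2+\varepsilon})$. Markov's inequality proves (a) and, since $\varepsilon$ is arbitrary, the bound in (c).

### The central limit theorem

For $f$ of bounded variation and mean zero, put
$$\Sigma(f)=N_*^{-1/2}\sum_{t<\min(\rho,\mathcal L^2)}f(\log_Bx_t),\qquad\Sigma'(f)=N_*^{-1/2}\sum_{t<\rho'}f(\omega_t).$$
Let $\Sigma_0(f)$ be $N_*^{-1/2}$ times the sum of $f(\log_Bx_t)$ over $0\le t\le N(x_0)$. By Lemma 7, $\Sigma_0(f)-\Sigma(f)\to0$ in probability, whichever $A$ is used to define $\rho$. Also $N(x_0)/N_*\to1$ in probability. So it suffices to find the limit law of $\Sigma_0(f)$.

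Since $\omega_t$ has bounded density, the expected oscillation of $f$ within distance $O(Y^{-1/2})$ of $\omega_t$ is $O_f(Y^{-1/2})$. Expand the $r$-th power and apply Proposition 6 to each of its $O(\mathcal L^{2r})$ terms. Using (6) to remove the truncation in the model, we obtain
$$\mathbb E\,\Sigma(f)^r=\mathbb E\,\Sigma'(f)^r+o(1)\qquad\text{if }A>2r.\tag{12}$$

*Trigonometric polynomials.* Let $f$ be a trigonometric polynomial. We use Gordin's martingale method. Put
$$PG(\omega)=\mathbb E\,G(\omega+\log_B\xi),\qquad G(\omega)=\sum_{h\ne0}\frac{\hat f(h)\,e(h\omega)}{1-\chi(h)},$$
so that $G-PG=f$. Then
$$\sum_{t<\rho'}f(\omega_t)=\sum_{t<\rho'}\big(G(\omega_{t+1})-PG(\omega_t)\big)+O(1).$$

The sum on the right is a stopped martingale with bounded increments. Their conditional variances are $V(\omega_t)$, where $V=P(G^2)-(PG)^2$ is a trigonometric polynomial of mean $s_f^2$. By (11) and (6), $N_*^{-1}\sum_{t<\rho'}V(\omega_t)\to s_f^2$ in probability.

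The martingale central limit theorem gives $\Sigma'(f)\Rightarrow\mathcal N(0,s_f^2)$. Burkholder's inequality and (6) bound every moment of $\Sigma'(f)$, so the moments converge too.

By (12) with $r=2$, the variables $\Sigma_0(f)$ are tight. Any subsequential limit law is also the limit law of $\Sigma(f)$, for every $A$. Given $r$, choose $A>4r$. Then (12) bounds the $2r$-th moment of $\Sigma(f)$ and shows that the $r$-th moment of the limit law is Gaussian. Hence $\Sigma_0(f)\Rightarrow\mathcal N(0,s_f^2)$.

*General $f$.* Suppose $\|f\|_*<\infty$. If $\omega_0$ were uniform, distinct frequencies would be orthogonal. Since its density is bounded, (11) gives
$$\mathbb E\Big(\sum_{s\le t<s+m}f(\omega_t)\Big)^2\ll m\|f\|_*^2\tag{13}$$
for all $s$ and $m$.

By (6), the event $|\rho'-N_*|>\mathcal L^{0.55}$ contributes $o(1)$ to $\mathbb E\,\Sigma'(f)^2$. Divide the window $|t-N_*|\le\mathcal L^{0.55}$ into $O(\mathcal L^{0.15})$ pieces of length at most $\mathcal L^{0.4}$. A sum over any subinterval of the window is bounded by the sum of the absolute values of the sums over the pieces, plus $O_f(\mathcal L^{0.4})$. By (13), this bound has $L^2$ norm $O_f(\mathcal L^{0.4})$.

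So replacing $\rho'$ by $\lfloor N_*\rfloor$ changes $\Sigma'(f)$ by $o(1)$ in $L^2$. By (12) and (13),
$$\limsup_{X\to\infty}\mathbb E\,\Sigma(f)^2\ll\|f\|_*^2,$$
with a constant independent of $f$.

Apply this to $f-f_H$, where $f_H$ is the $H$-th Fourier partial sum of $f$. As $H\to\infty$, we have $\|f-f_H\|_*\to0$ and $s_{f_H}^2\to s_f^2$. The polynomial case now gives (b).

Finally, suppose that (10) holds and that $\log_B2$ and $\log_B3$ are irrational. This is so for almost every $B$. Then $|\chi(h)|<1$ for all $h\ne0$, so $s_f^2>0$ for $f=1_{[0,1/2)}-\frac12$. By (b), the discrepancy is not $o(\mathcal L^{-1/2})$ in probability. This completes (c). ∎
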